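\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\dH}{\dot H}
\newcommand{\dB}{\dot B}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Ts}{T^\star}
\newcommand{\vc}{v_{\rm curl}}
\newcommand{\vd}{v_{\rm div}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[One component criteria for the Navier-Stokes system]{Critical one component criteria for the 3-D Navier-Stokes system: horizontal regularity and spaces built on $L^3$}
\author{Claude}
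\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a Fujita-Kato solution of the 3-D Navier-Stokes system with finite lifespan $\Ts$, and let $e$ be a unit vector. For $p$ in $]2,\infty[$, we measure $(v|e)$ in $\dB^{2/p}_{2,\infty}(\R^2)$ on each plane orthogonal to $e$ and take the supremum over the planes. We prove that the time integral of the $p$-th power of this quantity diverges at least logarithmically at $\Ts$. No regularity in the direction $e$ is involved. For $p$ in $]2,3[$, and data with finite energy or with vorticity in $L^{3/2}$, we also prove that $(v|e)$ is not in $L^p(0,\Ts;\dB^{2/p}_{3,\infty}(\R^3))$. This gives the scaling invariant criterion $\na(v|e)\in L^p(L^q)$, $2/p+3/q=2$, for $q$ in $]9/4,3[$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the behavior of a single component of the velocity at a singular time of the system
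$$
(NS)\qquad \p_tv+\dive(v\otimes v)-\D v+\na\Pi=0,\qquad \dive v=0,\qquad v|_{t=0}=v_0
$$
in $\R^3$. The solutions we consider are those of Fujita and Kato (see \cite{FK} and \cite[Chapter 5]{BCD}).

\begin{thm}\label{FK}
A divergence free $v_0$ in $\dH^{\frac12}$ generates a unique maximal solution $v$ in $C([0,\Ts[;\dH^{\frac12})\cap L^2_{\rm loc}([0,\Ts[;\dH^{\frac32})$. For positive times, it is a continuous function of time with values in $\dH^m$ for every $m\geq1/2$. If $\Ts$ is finite, then $\|\na v(t)\|_{L^2}$ is unbounded as $t$ tends to $\Ts$.
\end{thm}

Our starting point is the following result of Chemin, Zhang and Zhang, which extends the case $4<p<6$ treated in \cite{CZ}.

\begin{thm}[\cite{CZZ}]\label{old}
Assume that $\curl v_0$ is in $L^{\frac32}\cap L^2$ and that $\Ts$ is finite. Then $(v|e)$ is not in $L^p(0,\Ts;\dH^{\frac12+\frac2p})$, whatever $p$ in $]4,\infty[$ and the unit vector $e$ are.
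\end{thm}

Han, Lei, Li and Zhao \cite{HLLZ} reached all $p$ in $[2,\infty[$, assuming that $\curl v_0$ is in some $L^r$ with $1<r<2$. Under the same assumption, Luo, Yin and Zheng \cite{LYZ} replaced the Sobolev space by $\dB^{\frac12+\frac2p}_{2,\infty}$ for $2<p<\infty$. Guo, Xiong and Zhao \cite{GXZ} treated $L^2(\dB^{\frac32}_{2,\infty})$ for data in $H^1$. They also removed the assumption on the vorticity in the Sobolev case $2<p<\infty$, and left its removal in the Besov case open. Criteria in anisotropic Besov spaces can be found in \cite{LZ}.

Another line of work starts with the subcritical Serrin condition of Chae and Wolf \cite{CW}. It reaches scaling invariant spaces of large spatial integrability, but requires an $\ell^1$ summation over the scales. Wang, Wu and Zhang \cite{WWZ} assume that $(v|e)$ is in $L^{p,1}(L^q)$ with $2/p+3/q=1$. A preprint of Guo, Wang and Xiong, described in \cite{GXZ}, uses the Chemin-Lerner space $\widetilde L^p(\dB^0_{q,1})$.

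We prove two theorems. The first one says that regularity in the direction $e$ plays no role in Theorem \ref{old}. Let $\mathcal P_z$ denote the plane $\{x\in\R^3\,/\,(x|e)=z\}$.

\begin{thm}\label{A}
For every $p$ in $]2,\infty[$ there is $c_p>0$ with the following property. If $v_0$ is in $\dH^{\frac12}$ and $\Ts$ is finite, then for every unit vector $e$,
$$
\liminf_{t\to\Ts}\frac1{|\log(\Ts-t)|}\int_0^t\sup_{z\in\R}\|(v(t')|e)\|^p_{\dB^{2/p}_{2,\infty}(\mathcal P_z)}\,dt'\geq c_p.
$$
\end{thm}

Bernstein's inequality in the direction $e$ gives, for $\s>0$,
\begin{equation}\label{trace}
\sup_z\|F\|_{\dB^{\s}_{2,\infty}(\mathcal P_z)}\lesssim\|F\|_{\dB^{\s+\frac12}_{2,\infty}(\R^3)}.
\end{equation}
The left-hand side is finite for functions which are merely bounded in the variable $z$. Thus Theorem \ref{A} contains Theorem \ref{old} and the criteria of \cite{HLLZ,LYZ,GXZ} for all $p>2$. It uses a weaker norm, needs no assumption on the vorticity, and gives a rate. The logarithm is the rate that a self-similar singularity would produce.

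The second theorem goes beyond spaces built on $L^2$ without any $\ell^1$ condition.

\begin{thm}\label{B}
Let $v_0$ be in $\dH^{\frac12}$, with $v_0$ in $L^2$ or $\curl v_0$ in $L^{\frac32}$. If $\Ts$ is finite, then for every $p$ in $]2,3[$ and every unit vector $e$,
$$
\int_0^{\Ts}\|(v(t)|e)\|^p_{\dB^{2/p}_{3,\infty}(\R^3)}\,dt=\infty.
$$
\end{thm}

The space $\dB^{2/p}_{3,\infty}$ strictly contains $\dB^{1/2+2/p}_{2,\infty}$. It also contains $\dot W^{1,q}$ when $2/p+3/q=2$ and $q<3$, whence the following.

\begin{cor}
Under the assumptions of Theorem \ref{B}, the function $\na(v|e)$ is not in $L^p(0,\Ts;L^q)$ if $2/p+3/q=2$ and $9/4<q<3$.
\end{cor}

For $3/2<q\leq2$, this gradient criterion follows from \cite{HLLZ} by Sobolev embedding. To our knowledge, it was not known for any $q>2$.

The statement one would like to have is the Serrin criterion $(v|e)\in L^p(L^q)$ with $2/p+3/q=1$, conjectured in \cite{LYZ}. We do not prove it. Nor do we settle the case $p=\infty$ of Theorem \ref{old}, which is raised in \cite{CZZ}. The gradient criterion also remains open for $2<q\leq9/4$ and for $q\geq3$.

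\section{Strategy of the proofs and plan of the paper}\label{ideas}

After a rotation, $e=(0,0,1)$. We write $x=(x_\h,x_3)$, $v=(v^\h,v^3)$ and $\Omega=\curl v$. The space $L^\alpha_\vv(L^q_\h)$ is $L^\alpha(\R_{x_3};L^q(\R^2))$, and $f_\alpha=|f|^{\alpha-1}f$. Moving the origin of time, we assume that $v$ is in $C^1([0,\Ts[;\dH^m)$ for all $m\geq1/2$.

Following \cite{CZ}, we set $\omega=\p_1v^2-\p_2v^1$ and use the horizontal Biot-Savart law:
$$
v=(\vc,0)+w,\qquad w=(\vd,v^3),\qquad \vc=\na_\h^\perp\D_\h^{-1}\omega,\qquad\vd=-\na_\h\D_\h^{-1}\p_3v^3.
$$
Define the unit vector $\nu(\xi)=|\xi|^{-1}(-\xi_3\xi_\h/|\xi_\h|,|\xi_\h|)$, which is orthogonal to $\xi$, and let $\Q$ be the Fourier multiplier of symbol $\nu\otimes\nu$. Then
\begin{equation}\label{eqw}
w=\Q v,\qquad\widehat w=\frac{|\xi|}{|\xi_\h|}\,\nu\,\widehat{v^3},\qquad\p_tw-\D w=-\Q\dive(v\otimes v).
\end{equation}
As in \cite{GXZ}, we gain integrability by subtracting a heat flow. Let $\omega_L=e^{t\D}\omega(0)$ and $\varpi=\omega-\omega_L$. Then
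\begin{equation}\label{eqom}
\p_t\varpi-\D\varpi=-\dive_\h(v^\h\omega)-\curl_\h(v^3\p_3v^\h)=\Omega\cdot\na v^3-v\cdot\na\omega .
\end{equation}
By Bernstein's inequality, $v$ and its derivatives are in $L^\infty_\vv(L^b_\h)$ for all $b>2$. Moreover $\na v$ and its derivatives are in $L^2\cap L^\infty_\vv(L^2_\h)$. Duhamel's formula therefore shows that $\varpi$ and its derivatives are in $(L^2_\vv\cap L^\infty_\vv)(L^s_\h)$ for all $s$ in $]1,2[$, locally uniformly on $[0,\Ts[$.

\medbreak
For Theorem \ref{A}, the idea is to put all the regularity in the horizontal variables and to use $L^2$ in $x_3$ for both unknowns. Every nonlinear estimate then takes place on a fixed plane. Let $\s$ be in $]0,1[$ and let
\begin{equation}\label{gamma}
\max\Bigl\{1-\s,\frac{1+\s}2\Bigr\}<\gamma<1,\qquad s=\frac2{2-\gamma}\,\cdotp
\end{equation}
We define functions of $(t,x_3)$ by
$$
\rho=\|\varpi\|_{L^s_\h},\qquad d^2=\rho^{2-s}\int_{\R^2}|\varpi|^{s-2}|\na\varpi|^2dx_\h,\qquad N_0=\|v\|_{\dH^\gamma_\h},\qquad N_1=\|\na v\|_{\dH^\gamma_\h}.
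$$
With $D=|\na_\h|$ and $K=1+\|v_0\|_{\dH^{1/2}}+\|v_0\|_{\dH^3}$, we set
\begin{gather*}
X^2=K^2+\|\rho\|_{L^2(\R)}^2+\|D^\gamma w\|_{L^2}^2,\qquad Y^2=K^2+\|d\|_{L^2(\R)}^2+\|D^\gamma\na w\|_{L^2}^2,\\
G_\s(t)=\sup_{x_3}\|v^3(t,\cdot,x_3)\|_{\dB^\s_{2,\infty}(\R^2)}.
\end{gather*}
The norm of $w$ is the norm $\|D^{\gamma-1}\na v^3\|_{L^2}$ used in \cite{HLLZ}. H\"older's inequality gives $|\p_3\rho|\leq\|\na\varpi\|_{L^s_\h}\leq d$. Since $L^s(\R^2)$ embeds in $\dH^{\gamma-1}(\R^2)$, we have
\begin{equation}\label{N}
\|N_0\|_{L^2(\R)}\lesssim X\qquad\hbox{and}\qquad\|N_1\|_{L^2(\R)}\lesssim Y.
\end{equation}
In the next two statements, $C$ depends only on $\s$ and $\gamma$.

\begin{prop}\label{P1}
Under \eqref{gamma},
$$
\frac12\frac d{dt}\|\rho\|_{L^2}^2+(s-1)\|d\|_{L^2}^2\leq CG_\s X^\s Y^{2-\s}+CKX(X+Y).
$$
\end{prop}

\begin{prop}\label{P2}
Under \eqref{gamma},
$$
\frac12\frac d{dt}\|D^\gamma w\|_{L^2}^2+\|D^\gamma\na w\|_{L^2}^2\leq CG_\s X^\s Y^{2-\s}.
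$$
\end{prop}

\medbreak
For Theorem \ref{B}, we control $\p_3v^\h$ by the kinetic energy instead. Let $p$ be in $]2,3[$, let $\s=2/p$, and assume that $g(t)=\|v^3(t)\|_{\dB^\s_{3,\infty}}$ is in $L^p(0,\Ts)$ with $\Ts$ finite.

Under the assumptions of the theorem, $e^{t\D}v_0$ is in $L^\infty_\vv(L^2_\h)$ for $t>0$. In the second case, this comes from $\|F\|^2_{L^\infty_\vv(L^2_\h)}\leq2\|F\|_{L^3}\|\p_3F\|_{L^{3/2}}$. By Duhamel's formula, $v-e^{t\D}v_0$ is in $H^1$ for $t>0$. So, after moving the origin of time, $v$ is in $L^\infty_{\rm loc}([0,\Ts[;L^\infty_\vv(L^2_\h))$.

Let $\Gamma$ be the one-dimensional heat kernel. Following Chae and Wolf \cite{CW}, we test the local energy equality with $\Phi(t,x_3)=\Gamma(t_1-t,x_3-z)$. For $t_0<t_1<\Ts$, this gives
\begin{multline}\label{energy}
\|v(t_1,\cdot,z)\|_{L^2_\h}^2+2\int_{t_0}^{t_1}\!\!\int|\na v|^2\Phi\,dxdt\\
=\int|v(t_0)|^2\Phi(t_0)\,dx+\int_{t_0}^{t_1}\!\!\int(|v|^2+2\Pi)\,v^3\p_3\Phi\,dxdt.
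\end{multline}
For $t_0<t_1\leq\Ts$, we define the scaling invariant quantity $M=M(t_1)$ by
$$
M^2=1+\sup_{t_0<t<t_1}\sup_{z\in\R}\Bigl(\|v(t,\cdot,z)\|_{L^2_\h}^2+\int_{t_0}^t\!\int|\na v(t',x)|^2\,\Gamma(t-t',x_3-z)\,dxdt'\Bigr).
$$
It is finite if $t_1<\Ts$.

We cut the time interval geometrically. Let $\theta\leq1/2$ be a power of $2$, to be fixed as an absolute constant, and set
\begin{gather*}
r_n=\theta^n\sqrt{t_1-t_0},\qquad\tau_n=t_1-r_n^2,\qquad\e_n=\|g\|_{L^p(\tau_n,\tau_{n+1})}+r_n,\\
\mu=\|g\|_{L^p(t_0,\Ts)}+\sqrt{\Ts-t_0}.
\end{gather*}
Then $\e_n\leq\mu$ and $\|(\e_n)\|_{\ell^p}\leq2\mu$. The rescaled solution
$$
v^{(n)}(t,x)=r_nv(\tau_n+r_n^2t,r_nx)
$$
is studied on $I=[0,1-\theta^2]$. The functions $w^{(n)}$, $\varpi^{(n)}$, $\Pi^{(n)}$, \dots\ are rescaled accordingly. The rescaled function $g$ has norm $O(\e_n)$ in $L^p(I)$. With $S_z=\{x\,/\,|x_3-z|\leq1\}$, we put
$$
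\|F\|_{\alpha,q}=\sup_{z\in\R}\|F\|_{L^\alpha(I;L^q(S_z))}\qquad\hbox{and}\qquad U_n=\|v^{(n)}\|_{4,3}.
$$

In the proof of Theorem \ref{B}, $C_*$ is an absolute constant. The constants $C$, and those implicit in $\lesssim$, may depend on $p$, $\theta$ and $v_0$. The constant $C_0$ may also depend on $t_0$. None of them depends on $t_1$, $n$ or $z$. Taking $t=\tau_{n+2}$ in the definition of $M$, and then interpolating, we get
\begin{equation}\label{M}
\|v^{(n)}\|_{L^\infty(I;L^\infty_\vv(L^2_\h))}+\|\na v^{(n)}\|_{2,2}+U_n\lesssim M.
\end{equation}

The bound $U_n\lesssim M$ alone would give a flux of size $\e_nM^2$ at step $n$, and one would need $(\e_n)$ in $\ell^1$. The new point is that the velocity itself gains a factor $\e_n$, in an averaged sense.

\begin{prop}\label{P3}
If $\theta$ is small enough, if $\mu$ is small enough in terms of $p$, $\theta$ and $v_0$, and if $M$ is finite, then
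$$
\bigl\|\bigl(\|\vc^{(n)}\|_{4,3}\bigr)_{n\geq0}\bigr\|_{\ell^p}\leq C_0+C\mu M.
$$
\end{prop}

\begin{prop}\label{P4}
Under the same conditions, $\|(U_n)_{n\geq0}\|_{\ell^p}\leq C_0+C\mu M$.
\end{prop}

With this gain, the flux becomes summable.

\begin{prop}\label{P5}
For $t_1<\Ts$, the last term of \eqref{energy} is at most
$$
\int_{t_0}^{t_1}\!\!\int|\na v|^2\Phi\,dxdt+C\sum_{n\geq0}\bigl(\e_nU_n^{p-1}M^{3-p}+\e_n^2U_n^{p-2}M^{4-p}\bigr).
$$
\end{prop}

Section \ref{tools} collects the inequalities we need. Section \ref{secom} contains the proofs of Propositions \ref{P1} and \ref{P3}, Section \ref{secw} those of Propositions \ref{P2} and \ref{P4}, and Section \ref{secflux} that of Proposition \ref{P5}. The two theorems are deduced in Section \ref{end}.

\section{Littlewood-Paley tools and non linear inequalities}\label{tools}

We use the homogeneous dyadic operators $\D_j$ and $S_j=\sum_{j'<j}\D_{j'}$ of \cite{BCD}, and write $\D_k^\h$ for the blocks in the horizontal variables. The first two lemmas are standard laws of product in $\R^2$.

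\begin{lem}\label{tri}
Let $\alpha_1+\alpha_2+\alpha_3=1$ with all $\alpha_i<1$. Then, in $\R^2$,
$$
\iint_{\xi_1+\xi_2+\xi_3=0}|\widehat F_1(\xi_1)\widehat F_2(\xi_2)\widehat F_3(\xi_3)|\lesssim\|F_1\|_{\dB^{\alpha_1}_{2,\infty}}\|F_2\|_{\dB^{\alpha_2}_{2,1}}\|F_3\|_{\dB^{\alpha_3}_{2,\infty}}.
$$
\end{lem}

\begin{proof}
Localize $|\xi_i|\sim2^{k_i}$. The two largest $k_i$ differ by a bounded amount. If $k_l$ is the smallest one, we estimate the corresponding factor in $L^1$ and the other two in $L^2$. The contribution is then bounded by
$$
C2^{-(1-\alpha_l)(\max k_i-k_l)}\prod_i2^{k_i\alpha_i}\|\D_{k_i}F_i\|_{L^2}.
$$
It remains to sum in $k_1$ and $k_3$, and then in $k_2$.
\end{proof}

\begin{lem}\label{prod}
If $0<\s<\gamma<1$ and $s=2/(2-\gamma)$, then in $\R^2$,
$$
\|uV\|_{\dB^\s_{s,\infty}}\lesssim\|u\|_{\dB^\s_{2,\infty}}\|V\|_{\dH^\gamma}.
$$
\end{lem}

\begin{proof}
Let $b=2/(1-\gamma)$, so that $1/s=1/2+1/b$ and $\dH^\gamma$ embeds in $L^b$. Write
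$$
uV=\sum_k\bigl(\D_ku\,S_{k+2}V+S_{k-1}u\,\D_kV\bigr).
$$
Bernstein's inequality gives $\|S_{k-1}u\|_{L^b}\lesssim2^{k(\gamma-\s)}\|u\|_{\dB^\s_{2,\infty}}$. So the $k$-th term has $L^s$ norm at most $C2^{-k\s}\|u\|_{\dB^\s_{2,\infty}}\|V\|_{\dH^\gamma}$. Its spectrum lies in a ball of radius $C2^k$. As $\s>0$, the lemma follows.
\end{proof}

Estimates of the next type go back to \cite{CZ}. The form \eqref{pow2} is in \cite{LYZ}.

\begin{lem}\label{power}
Let $0<\beta<\alpha<1$, $q=2/\alpha$ and $f\in H^1(\R^N)$. Then
\begin{gather}
\|f_\alpha-S_jf_\alpha\|_{L^q}+2^{-j}\|\na S_jf_\alpha\|_{L^q}\lesssim\min\bigl\{\|f\|_{L^2},2^{-j}\|\na f\|_{L^2}\bigr\}^\alpha,\label{pow1}\\
\|f_\alpha\|_{\dB^\beta_{q,1}}\lesssim\|f\|_{L^2}^{\alpha-\beta}\|\na f\|_{L^2}^\beta.\label{pow2}
\end{gather}
\end{lem}

\begin{proof}
The map $y\mapsto y_\alpha$ is H\"older continuous of exponent $\alpha$. Hence
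$$
\|f_\alpha(\cdot+h)-f_\alpha\|_{L^q}\lesssim\min\{\|f\|_{L^2},|h|\,\|\na f\|_{L^2}\}^\alpha.
$$
The operators $\mathrm{Id}-S_j$ and $2^{-j}\na S_j$ are averages of such differences at scale $2^{-j}$, which gives \eqref{pow1}. Multiplying by $2^{j\beta}$ and summing in $j$ gives \eqref{pow2}.
\end{proof}

We turn to estimates on slabs. Note that $\D_j\D_k^\h$ vanishes unless $k\leq j+1$. We say that a symbol $m$ is \emph{adapted to} $(j,k)$ if it is supported where $|\xi|\sim2^j$ and $|\xi_\h|\sim2^k$, and if
$$
|\p_{\xi_\h}^\alpha\p_{\xi_3}^\beta m|\leq C_{\alpha,\beta}2^{-k|\alpha|-j\beta}.
$$
This is the case for the symbol of $\D_j\D_k^\h$ multiplied by $\nu\otimes\nu$ or by $2^{k-j}|\xi|\nu/|\xi_\h|$. It remains true after a further multiplication by $2^{-j}\xi$, $2^{-k}\xi_\h$ or $2^j\xi/|\xi|^2$. We set $\Lambda_j=1+2^j$.

\begin{lem}\label{slab}
Let $T$ be the Fourier multiplier of a symbol adapted to $(j,k)$, and let $q$ be in $[3/2,3]$. Then $T$ is uniformly bounded on $L^3$, and
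$$
\|TF\|_{L^\infty_\vv(L^3_\h)}\lesssim2^{\frac k3}\|F\|_{L^\infty_\vv(L^2_\h)},\qquad\|TF\|_{\alpha,3}\lesssim(4^k\Lambda_j)^{\frac1q-\frac13}\|F\|_{\alpha,q}.
$$
Moreover, let $I$ be replaced by an interval $[t_-,t_+]$ of length at most $\theta^{-2}$, and let $1/\alpha_2=1/\alpha_1-1/p$. Then
\begin{equation}\label{duh}
\Bigl\|\int_{t_-}^te^{(t-t')\D}TF(t')\,dt'\Bigr\|_{\alpha_2,3}\lesssim\Lambda_j^{\s-2}(4^k\Lambda_j)^{\frac1q-\frac13}\|F\|_{\alpha_1,q}.
\end{equation}
\end{lem}

\begin{proof}
Integrations by parts show that the kernel of $e^{t\D}T$ is bounded by $Ce^{-ct4^j}\mathcal K(x)$, where
$$
\mathcal K(x)=4^k(1+2^k|x_\h|)^{-3}\,2^j(1+2^j|x_3|)^{-2}.
$$
The first two assertions follow from Young's inequality. If $1/\kappa=4/3-1/q$, then
$$
\sum_{l\in\Z}\|\mathcal K\|_{L^\kappa(S_l)}\lesssim(4^k\Lambda_j)^{\frac1q-\frac13}.
$$
We cut the kernel along these slabs and apply Young's inequality to each piece, which gives the third assertion. For \eqref{duh}, we also use Young's inequality in time and the bound $\|e^{-ct4^j}\|_{L^{p'}(0,\theta^{-2})}\lesssim\Lambda_j^{\s-2}$.
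\end{proof}

\begin{lem}\label{riesz}
If $u=v^{(n)}$ and $Z=\p_a\p_b\D^{-1}(u^iu^j)$, then $\|Z\|_{2,\frac32}\lesssim U_n^{p-1}M^{3-p}$.
\end{lem}

\begin{proof}
Fix $z$ and cut $u^iu^j$ along the slabs $\{z+l\leq x_3<z+l+1\}$, $l\in\Z$. By the Calder\'on-Zygmund theorem, the pieces with $|l|\leq3$ contribute at most $CU_n^2$ on $S_z$. This is bounded by $CU_n^{p-1}M^{3-p}$ in view of \eqref{M}.

For $|l|>3$, the kernel is $O(|x|^{-3})$ and is evaluated on a slab of bounded width at distance about $|l|$ from the origin. There, its $L^1$ norm is $O(|l|^{-1})$ and its $L^{3/2}$ norm is $O(|l|^{-5/3})$. By Young's inequality and \eqref{M}, the contribution is at most
$$
C\min\{|l|^{-1}U_n^2,\,|l|^{-\frac53}M^2\}\leq C|l|^{-1-\frac{3-p}3}U_n^{p-1}M^{3-p}.
$$
This is summable because $p<3$.
\end{proof}

\section{Proof of the estimates for the third component of the vorticity}\label{secom}

Below, the integrations by parts against $\varpi_{s-1}$ are justified in the usual way, by regularizing the powers near $0$ (see \cite[Lemma 2.1]{HLLZ}). The integrability of $\varpi$ and of its derivatives was checked in Section \ref{ideas}.

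\begin{proof}[Proof of Proposition \ref{P1}]
Let $f=\rho^{1-\frac s2}\varpi_{\frac s2}$ and $\phi=\rho^{2-s}\varpi_{s-1}$. Since $s\gamma/2=s-1$, we have $\phi=\rho^{1-\gamma}f_\gamma$ and $s'=2/\gamma$. On almost every plane,
$$
\|f\|_{L^2_\h}=\|\phi\|_{L^{s'}_\h}=\rho\qquad\hbox{and}\qquad\|\na f\|_{L^2_\h}\lesssim d.
$$
By interpolation, and by \eqref{pow2} with $\beta=1-\s<\gamma$, it follows that
\begin{equation}\label{fphi}
\|f\|_{\dB^{1-\s}_{2,1}(\R^2)}+\|\phi\|_{\dB^{1-\s}_{s',1}(\R^2)}\lesssim\rho^\s d^{1-\s}.
\end{equation}
We multiply the first form of \eqref{eqom} by $\phi$ and integrate. Since $\int_{\R^2}\varpi_{s-1}\p_3\varpi\,dx_\h=\rho^{s-1}\p_3\rho$, we get
$$
\frac12\frac d{dt}\|\rho\|_{L^2}^2+(s-1)\|d\|_{L^2}^2+(2-s)\|\p_3\rho\|_{L^2}^2=-F_1-F_2-F_3,
$$
where
$$
F_1=\int\phi\dive_\h(v^\h\varpi)\,dx,\quad F_2=\int\phi\curl_\h(v^3\p_3v^\h)\,dx,\quad F_3=\int\phi\dive_\h(v^\h\omega_L)\,dx.
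$$
The term in $\p_3\rho$ is nonnegative because $s<2$.

As $\dive_\h v^\h=-\p_3v^3$, two integrations by parts give
$$
F_1=\frac1{s'}\int f^2\dive_\h v^\h\,dx=\frac2{s'}\int v^3f\,\p_3f\,dx.
$$
Lemma \ref{tri} with exponents $(\s,1-\s,0)$ and \eqref{fphi} bound the integral on each plane by $CG_\s\rho^\s d^{2-\s}$.

By duality, Lemma \ref{prod} and \eqref{fphi}, the integral on each plane in $F_2$ is bounded by
$$
C\|\phi\|_{\dB^{1-\s}_{s',1}}\|v^3\p_3v^\h\|_{\dB^\s_{s,\infty}}\lesssim G_\s\rho^\s d^{1-\s}N_1.
$$
H\"older's inequality in $x_3$ and \eqref{N} then give $|F_1|+|F_2|\lesssim G_\s X^\s Y^{2-\s}$.

Finally, $\dive_\h(v^\h\omega_L)=v^\h\cdot\na_\h\omega_L-\omega_L\p_3v^3$. The functions $\omega_L$ and $\na\omega_L$ are bounded by $CK$ in $L^\infty_\vv(L^2_\h)$. The Sobolev embedding used in Lemma \ref{prod} therefore bounds the $L^s_\h$ norm of this expression by $CK(N_0+N_1)$. Thus $|F_3|\lesssim KX(X+Y)$.
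\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We work with the $n$-th rescaled solution and omit the superscript. Write
\begin{equation}\label{flat}
v^3=v^\flat+v^\sharp,\quad v^\flat=S_0v^3,\qquad\|v^\flat\|_{L^\infty}+\|\na v^\flat\|_{L^3}+\|v^\sharp\|_{L^3}\lesssim g.
\end{equation}
These bounds hold because $0<\s<1$.

Fix $z$. Let $\Psi(t,x_3)$ solve $\p_t\Psi+\p_3^2\Psi=0$ on $I$, with final value $\Psi(1-\theta^2,x_3)=\theta^{-1}e^{-|x_3-z|/\theta}$. Then
$$
|\p_3\Psi|\leq\theta^{-1}\Psi,\qquad C^{-1}\mathbf 1_{S_z}\leq\Psi\leq Ce^{-|x_3-z|},\qquad\Psi(0,x_3)\leq C_*e^{-|x_3-z|}.
$$
The last constant is absolute because $1-\theta^2\geq3/4$ and $\int\theta^{-1}e^{|y|-|y|/\theta}dy\leq4$.

Set $f=\varpi_{3/5}\Psi^{1/2}$, $H=f_{1/3}$ and $\Xi=\Psi^{5/6}\Omega$. We multiply the second form of \eqref{eqom} by $\varpi_{1/5}\Psi=H\Psi^{5/6}$ and integrate. This gives
\begin{multline}\label{L65}
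\frac56\frac d{dt}\|f\|_{L^2}^2+\frac15\int|\varpi|^{-\frac45}|\na\varpi|^2\Psi\,dx\\
=\frac56\int f^2v^3\frac{\p_3\Psi}\Psi\,dx-\int H\Psi^{\frac56}v\cdot\na\omega_L\,dx+\int H\,\Xi\cdot\na v^3\,dx.
\end{multline}
By \eqref{flat}, the first term on the right is at most
$$
Cg(\|f\|_{L^2}^2+\|f\|_{L^3}^2)\lesssim g\|f\|_{L^2}\|f\|_{H^1}.
$$
The rescaled $\na\omega_L$ is $O(r_n^{7/3})$ in $L^\infty_\vv(L^3_\h)$. By \eqref{M}, the second term is thus at most $Cr_nM\|f\|_{L^2}^{1/3}$.

In the third term, $v^\flat$ contributes at most $Cg\|\Xi\|_{L^2}\|f\|_{L^2}^{1/3}$. For $j\geq0$, we write
\begin{multline*}
\int H\,\Xi\cdot\na\D_jv^3\,dx=\int(H-S_jH)\,\Xi\cdot\na\D_jv^3\,dx\\
-\int\D_jv^3\bigl(\Xi\cdot\na S_jH+S_jH\dive\Xi\bigr)dx.
\end{multline*}
As $\Omega$ is divergence free, $|\dive\Xi|\lesssim|\Xi|$. H\"older's inequality with exponents $(6,2,3)$ and \eqref{pow1} bound this integral by
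$$
Cg\|\Xi\|_{L^2}\,2^{j(1-\s)}\min\{\|f\|_{L^2},2^{-j}\|f\|_{H^1}\}^{\frac13}.
$$
The condition $2<p<3$ means that $0<1-\s<1/3$. We can therefore sum in $j$, and we obtain
$$
\Bigl|\int H\,\Xi\cdot\na v^3\,dx\Bigr|\lesssim g\,\|\Xi\|_{L^2}\|f\|_{L^2}^{\s-\frac23}\|f\|_{H^1}^{1-\s}.
$$

Let $\mathcal F=\|f\|_{L^\infty(I;L^2)}+\|f\|_{L^2(I;H^1)}$. By \eqref{M}, $\|\Xi\|_{L^2(I;L^2)}\lesssim M$. Moreover $\frac1p+\frac12+\frac{1-\s}2=1$. So the right-hand side of \eqref{L65} has $L^1(I)$ norm at most $C\mathcal E$, where
$$
\mathcal E=\e_n\bigl(\mathcal F^2+M\mathcal F^{\frac13}\bigr).
$$
Since $|\na f|^2\lesssim|\varpi|^{-4/5}|\na\varpi|^2\Psi+f^2$, we deduce that
$$
\|f\|^2_{L^\infty(I;L^2)}\leq\|f(0)\|_{L^2}^2+C\mathcal E\qquad\hbox{and}\qquad\mathcal F^2\lesssim\|f(0)\|_{L^2}^2+\mathcal E.
$$
For every $\eta>0$, Young's inequality gives $\mathcal E\leq(\mu+\eta)\mathcal F^2+C_\eta(\e_nM)^{6/5}$. Taking $\eta$ and $\mu$ small, we get
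\begin{equation}\label{ff}
\begin{split}
\|f\|^2_{L^\infty(I;L^2)}&\leq2\|f(0)\|_{L^2}^2+C(\e_nM)^{\frac65},\\
\mathcal F^2&\lesssim\|f(0)\|_{L^2}^2+(\e_nM)^{\frac65}.
\end{split}
\end{equation}

Now let $A_n=\sup_z\|\varpi^{(n)}(0)\|_{L^{6/5}(S_z)}$. We have $A_0\leq C_0$ and $\|f(0)\|_{L^2}^2\leq C_*A_n^{6/5}$. Moreover $\varpi^{(n+1)}(0,x)=\theta^2\varpi^{(n)}(1-\theta^2,\theta x)$, and $\Psi(1-\theta^2,x_3)\geq1/(3\theta)$ when $|x_3-z|\leq\theta$. Hence
$$
A_{n+1}^{\frac65}\leq3\theta^{\frac25}\sup_z\|f(1-\theta^2)\|_{L^2}^2.
$$
By \eqref{ff}, it follows that $A_{n+1}\leq C_*\theta^{1/3}A_n+C\e_nM$. If $C_*\theta^{1/3}\leq1/2$, this gives
\begin{equation}\label{An}
\|(A_n)\|_{\ell^p}\leq C_0+C\mu M.
\end{equation}

It remains to recover the velocity. The operator $\na_\h^\perp\D_\h^{-1}$ maps $L^{6/5}(\R^2)$ into $L^3(\R^2)$. We apply the one-dimensional Gagliardo-Nirenberg inequality to the function $x_3\mapsto\|f\|_{L^2_\h}$ and find
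$$
\|\na_\h^\perp\D_\h^{-1}\varpi\|_{L^3(S_z)}\lesssim\|f\|_{L^5_\vv(L^2_\h)}^{\frac53}\lesssim\|f\|_{L^2}^{\frac76}\|f\|_{H^1}^{\frac12}.
$$
The $L^4(I)$ norm of the right-hand side is at most $C\mathcal F^{5/3}\lesssim A_n+\e_nM$. The rescaled field $\na_\h^\perp\D_\h^{-1}\omega_L$ is $O(r_n^{1/3})$ in $L^\infty_\vv(L^3_\h)$. Thus
$$
\|\vc^{(n)}\|_{4,3}\lesssim A_n+\e_nM+r_n^{1/3},
$$
and \eqref{An} ends the proof.
\end{proof}

\section{Proof of the estimates for the part of the velocity determined by $v^3$}\label{secw}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\delta=\dive_\h v^\h=-\p_3v^3$, so that $\vd=-\na_\h D^{-2}\delta$. We take the scalar product of \eqref{eqw} with $D^{2\gamma}w$ and use the identity
$$
\dive_\h(v^\h\cdot\na_\h v^\h)=v^\h\cdot\na_\h\delta+\sum_{i,j\leq2}\p_iv^j\p_jv^i.
$$
The left-hand side in the proposition is then equal to $-(Q_1+Q_2+Q_3+Q_4)$, where
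\begin{align*}
Q_1&=\int v^3\,\p_3v\cdot D^{2\gamma}w\,dx,& Q_2&=\sum_{i,j\leq2}\int\p_iv^j\p_jv^i\,D^{2\gamma-2}\delta\,dx,\\
Q_3&=\int(v^\h\cdot\na_\h\delta)\,D^{2\gamma-2}\delta\,dx,& Q_4&=\int(v^\h\cdot\na_\h v^3)\,D^{2\gamma}v^3\,dx.
\end{align*}
We show that each $Q_l$ is the integral in $x_3$ of a function bounded by $CG_\s N_0^\s N_1^{2-\s}$. By \eqref{N}, this is enough.

On each plane, $w$ is the image of $v$ under a bounded Fourier multiplier. By interpolation,
\begin{equation}\label{interp}
\|v\|_{\dB^{\gamma+1-\s}_{2,1}(\R^2)}+\|w\|_{\dB^{\gamma+1-\s}_{2,1}(\R^2)}\lesssim N_0^\s N_1^{1-\s}.
\end{equation}
So the bound for $Q_1$ is Lemma \ref{tri}, applied to $(v^3,D^{2\gamma}w,\p_3v)$ with exponents $(\s,1-\s-\gamma,\gamma)$.

For the other terms, we introduce on each plane
$$
\mathcal T(F_1,F_2,F_3)=\iint_{\xi_1+\xi_2+\xi_3=0}\Bigl(\sum_{i=1}^3|\xi_i|^{2\gamma-2}\Bigr)|\widehat F_1(\xi_1)\widehat F_2(\xi_2)\widehat F_3(\xi_3)|,
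$$
where the $\xi_i$ are in $\R^2$. We claim that
\begin{equation}\label{T}
\mathcal T(v^3,\na_\h v,\na_\h\na v)\lesssim G_\s N_0^\s N_1^{2-\s}.
\end{equation}
Indeed, by \eqref{interp}, the three arguments are controlled with the regularities $(\s,\gamma-\s,\gamma-1)$, the second one with summation index $1$. Each weight adds $2-2\gamma$ to one of these exponents, which brings their sum to $1$. The modified exponent is $\s+2-2\gamma$, $2-\gamma-\s$ or $1-\gamma$. Each of these is less than $1$ by \eqref{gamma}. So Lemma \ref{tri} applies and gives \eqref{T}.

An integration by parts in $x_3$ gives
$$
Q_2=2\sum_{i,j\leq2}\int\p_iv^j\,\p_j\p_3v^i\,D^{2\gamma-2}v^3\,dx,
$$
which is controlled by \eqref{T}.

The two transport terms have a commutator structure. On each plane, let
$$
B_\alpha(u,F,F')=\int_{\R^2}\bigl((u\cdot\na_\h F)D^{2\alpha}F'+(u\cdot\na_\h F')D^{2\alpha}F\bigr)dx_\h.
$$
Denote by $\zeta$, $\xi$ and $\eta$ the frequencies of $u$, $F$ and $F'$, so that $\zeta+\xi+\eta=0$. Up to a constant, the symbol of $B_\alpha$ is
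$$
m_\alpha=\xi|\eta|^{2\alpha}+\eta|\xi|^{2\alpha}=-\zeta|\xi|^{2\alpha}+\xi\bigl(|\eta|^{2\alpha}-|\xi|^{2\alpha}\bigr).
$$
It is symmetric in $(\xi,\eta)$. When $|\xi|\leq|\eta|$, the mean value theorem and the inequality $|\eta|-|\xi|\leq|\zeta|$ give
\begin{equation}\label{symb}
|m_{\gamma-1}|\lesssim|\zeta|\,|\xi|^{2\gamma-2}\qquad\hbox{and}\qquad|m_\gamma|\lesssim|\zeta|\,|\eta|^{2\gamma}.
\end{equation}
In $Q_3$, we write one factor $\delta$ as $-\p_3v^3$ and integrate by parts in $x_3$:
$$
2Q_3=\int_\R B_{\gamma-1}(v^\h,\delta,\delta)\,dx_3=\int_\R\bigl(B_{\gamma-1}(\p_3v^\h,v^3,\delta)+B_{\gamma-1}(v^\h,v^3,\p_3\delta)\bigr)dx_3.
$$
By \eqref{symb}, the last integrand is bounded by a constant times
$$
\mathcal T(v^3,\delta,\na_\h\p_3v^\h)+\mathcal T(v^3,\na_\h v^\h,\p_3\delta).
$$
Since $\delta=\dive_\h v^\h$, both terms are covered by \eqref{T}.

Finally, $2Q_4=\int_\R B_\gamma(v^\h,v^3,v^3)\,dx_3$. By symmetry and \eqref{symb}, the integrand is bounded by $C\mathcal T(v^3,\na_\h v^\h,\D_\h v^3)$. We conclude again by \eqref{T}.
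\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
We work with the $n$-th rescaled solution and omit the superscript. Set
$$
w_{j,k}=\D_j\D_k^\h w\qquad\hbox{and}\qquad W_n=\sum_{k\leq j+1}\|w_{j,k}\|_{4,3},
$$
so that $U_n\leq\|\vc^{(n)}\|_{4,3}+W_n$. Let $V=U_{n-1}+U_n$ and $\e=\e_{n-1}+\e_n$, with the convention $U_{-1}=\e_{-1}=0$. We estimate each block in three ways.

\smallbreak\noindent$\bullet$ \emph{By the energy.} Lemma \ref{slab} and \eqref{M} give $\|w_{j,k}\|_{\infty,3}\lesssim2^{k/3}M$. For $j\geq0$, we also express $w_{j,k}$ in terms of $\na v$, which gives $\|w_{j,k}\|_{2,3}\lesssim2^{k/3}2^{-5j/6}M$. By interpolation,
\begin{equation}\label{b1}
\|w_{j,k}\|_{4,3}\lesssim E_{j,k}M,\qquad E_{j,k}=2^{\frac k3}\Lambda_j^{-\frac5{12}},\qquad\sum_{k\leq j+1}E_{j,k}^{\frac13}<\infty.
\end{equation}
In particular, $W_n$ is finite.

\smallbreak\noindent$\bullet$ \emph{By the hypothesis on $v^3$.} The second identity of \eqref{eqw} and Lemma \ref{slab} give
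\begin{equation}\label{b2}
\|w_{j,k}(t)\|_{L^3}\lesssim2^{j(1-\s)-k}g(t).
\end{equation}

\smallbreak\noindent$\bullet$ \emph{By Duhamel's formula.} If $n=0$, we integrate \eqref{eqw} from $t_-=0$. If $n\geq1$, we put $t_-=1-\theta^{-2}$, which corresponds to the original time $\tau_{n-1}$. We then integrate \eqref{eqw} from a time $\tau$ and average over $\tau$ in $[t_-,t_-+\theta^{-2}/4]$. In both cases, for $t$ in $I$,
$$
w(t)=w^0(t)-\int_{t_-}^t\lambda(t')\,e^{(t-t')\D}\Q\dive(v\otimes v)(t')\,dt'=w^0(t)+w^1(t)+w^2(t),
$$
with $0\leq\lambda\leq1$. Here $w^0$ is the (averaged) free evolution, $w^1$ comes from the entries of $v\otimes v$ which contain $v^3$, and $w^2$ comes from $v^\h\otimes v^\h$. On $[t_-,1-\theta^2]$, the norm $\|v\|_{4,3}$ is $O(V)$ and the $L^p$ norm of $g$ is $O(\e)$.

If $n=0$, Bernstein's inequality gives
$$
\sum_{j,k}\|w^0_{j,k}\|_{4,3}\lesssim\|v(t_0)\|_{\dB^{5/6}_{2,1}}\leq C_0,
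$$
where $v(t_0)$ is the original solution. If $n\geq1$, we go back to the variables of step $n-1$. There $\tau$ runs over $[0,1/4]$ and $t-\tau$ lies in $[1/2,1]$. For such times,
$$
\|(e^{(t-\tau)\D}F)(\cdot,z)\|_{L^3_\h}\leq C_*\sum_{l\in\Z}e^{-|l|}\|F\|_{L^3(S_{z+l})}.
$$
We apply this to each block and average in $\tau$. Passing to the variables of step $n$ multiplies the $L^3_\h$ norm by $\theta^{1/3}$ and shifts $j$ and $k$ by the same integer. Hence
\begin{equation}\label{free}
\sum_{j,k}\|w^0_{j,k}\|_{4,3}\leq C_*\theta^{\frac13}W_{n-1}.
\end{equation}

To estimate $w^1_{j,k}$, we cut $v^3$ at frequency $2^{\max\{j,0\}}$. The low part is $O(\Lambda_j^{1-\s}g)$ in $L^\infty$ and the high part is $O(\Lambda_j^{-\s}g)$ in $L^3$. We apply \eqref{duh} with $1/\alpha_1=1/p+1/4$, taking $q=3$ for the low part and $q=3/2$ for the high part. This gives
$$
\|w^1_{j,k}\|_{4,3}\lesssim2^j\Lambda_j^{\s-2}\bigl(\Lambda_j^{1-\s}+(4^k\Lambda_j)^{\frac13}\Lambda_j^{-\s}\bigr)\e V\lesssim\e V.
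$$
In $w^2$, the divergence involves only horizontal derivatives. With $1/\alpha=1/2-1/p$, Inequality \eqref{duh} therefore gives
\begin{equation}\label{b3}
\|w^2_{j,k}\|_{\alpha,3}\lesssim2^k\Lambda_j^{\s-2}(4^k\Lambda_j)^{\frac13}V^2\lesssim2^k\Lambda_j^{\s-1}V^2.
\end{equation}

\smallbreak
We now combine these bounds. The factor $2^k$ in \eqref{b3} compensates for the factor $2^{-k}$ in \eqref{b2}. If nonnegative numbers satisfy $x\leq a+b$, then $x\leq a+\sqrt{xb}$. So, at each time and with all norms taken in $L^3(S_z)$,
$$
\|w_{j,k}\|\leq\|w^0_{j,k}\|+\|w^1_{j,k}\|+\|w_{j,k}\|^{\frac12}\|w^2_{j,k}\|^{\frac12}.
$$
Since $\frac1{2p}+\frac1{2\alpha}=\frac14$, Inequalities \eqref{b2} and \eqref{b3} bound the last term by $C\e^{1/2}V$ in $L^4(I)$. Taking \eqref{b1} into account, we obtain
$$
\|w_{j,k}\|_{4,3}\leq\|w^0_{j,k}\|_{4,3}+C\min\{\e^{\frac12}V,E_{j,k}M\}\leq\|w^0_{j,k}\|_{4,3}+CE_{j,k}^{\frac13}V^{\frac23}(\e M)^{\frac13}.
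$$
Choose $\theta$ so that $C_*\theta^{1/3}\leq1/4$ in \eqref{free}. Summing over $(j,k)$ and using Young's inequality, we get
$$
W_n\leq\frac14W_{n-1}+\frac18(U_{n-1}+U_n)+C(\e_{n-1}+\e_n)M.
$$
For $n=0$, the first term on the right is replaced by $C_0$. We take the $\ell^p$ norm over $0\leq n\leq N$ and use $U_n\leq\|\vc^{(n)}\|_{4,3}+W_n$. The terms in $W$ on the right are absorbed by the left-hand side. Proposition \ref{P3} then gives
$$
\|(W_n)_{n\leq N}\|_{\ell^p}\leq C_0+C\mu M
$$
uniformly in $N$, and the proposition follows.
\end{proof}

\section{Proof of the estimate for the energy flux}\label{secflux}

\begin{proof}[Proof of Proposition \ref{P5}]
The flux and the weighted dissipation are scaling invariant. We may therefore estimate their parts on $[\tau_n,\tau_{n+1}]$ in the rescaled variables. There, $\Phi=\Gamma(1-t,x_3-z)$ for some $z$, and $\Phi+|\p_3\Phi|\lesssim e^{-|x_3-z|}$ on $I$.

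We have $\Pi=-\sum_{i,j}\p_i\p_j\D^{-1}(v^iv^j)$ and $\p_3^2\D^{-1}=\mathrm{Id}-\D_\h\D^{-1}$. Hence every term of $\Pi+(v^3)^2$ contains a horizontal derivative, and
$$
\p_3\Pi=-\p_3(v^3)^2+\dive_\h\mathcal R,
$$
where $\mathcal R$ is a linear combination of terms $\p_3\p_a\D^{-1}(v^iv^j)$. Let $\Sigma=|v|^2+2\Pi$. Lemma \ref{riesz} and \eqref{M} give
\begin{equation}\label{Sig}
\|\Sigma\|_{2,\frac32}+\|\mathcal R\|_{2,\frac32}\lesssim U_n^{p-1}M^{3-p}.
\end{equation}
We use the splitting \eqref{flat} and integrate by parts in the term containing $v^\flat$:
\begin{multline*}
\int\Sigma\,v^3\p_3\Phi\,dx=\int\bigl(\Sigma\,v^\sharp\p_3\Phi-\Sigma\,\p_3v^\flat\,\Phi+2\mathcal R\cdot\na_\h v^\flat\,\Phi\bigr)dx\\
-\int v^\flat\,\p_3\bigl(|v^\h|^2-(v^3)^2\bigr)\Phi\,dx.
\end{multline*}
By \eqref{flat} and \eqref{Sig}, the first integral contributes at most $C\e_nU_n^{p-1}M^{3-p}$ after integration over $I$. The second one contributes at most
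$$
\int_I\!\int|\na v|^2\Phi\,dxdt+C\|v^\flat v\|_{2,2}^2.
$$

To estimate the last norm, let $j<0$. Bernstein's inequality gives
$$
\|\D_jv^3\|_{L^\infty}\lesssim2^{j(1-\s)}g\qquad\hbox{and}\qquad\|\D_jv^3\|_{L^\infty_\vv(L^6_\h)}\lesssim2^{j(\frac23-\s)}g.
$$
We pair the first bound with $v$ in $L^2(S_z)$ and the second one with $v$ in $L^3(S_z)$. The geometric mean of the two results, with weights $1-\beta$ and $\beta=(p-2)/2$, is
$$
\|v\,\D_jv^3\|_{L^2(S_z)}\lesssim2^{j(1-\s-\frac\beta3)}g\,M^{1-\beta}\|v\|_{L^3(S_z)}^\beta.
$$
The exponent $1-\s-\frac\beta3=(p-2)(\frac1p-\frac16)$ is positive, so we can sum over $j<0$. Moreover $\frac1p+\frac\beta4\leq\frac12$, because $(p-2)(p-4)\leq0$. H\"older's inequality in time then gives
$$
\|v^\flat v\|_{2,2}^2\lesssim\e_n^2U_n^{p-2}M^{4-p}.
$$
Summation over $n$ ends the proof.
\end{proof}

\section{End of the proofs of Theorems \ref{A} and \ref{B}}\label{end}

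Both proofs end with the inequality
\begin{equation}\label{H1}
\frac d{dt}\|\na v\|_{L^2}^2+\|\na^2v\|_{L^2}^2\leq\|v\cdot\na v\|_{L^2}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\gamma$, depending only on $p$, so that \eqref{gamma} holds both for $\s=2/p$ and for $\s=1/2$. Adding Propositions \ref{P1} and \ref{P2}, we get for these two values of $\s$
\begin{equation}\label{XY}
\frac d{dt}X^2+cY^2\leq CG_\s X^\s Y^{2-\s}+CK^2X^2.
\end{equation}

We first take $\s=1/2$ in order to bound $X$ from below. By \eqref{eqw}, we have $|\xi|^\gamma|\widehat{v^3}|\leq|\xi_\h|^\gamma|\widehat w|$. Together with \eqref{trace}, this gives
$$
G_{1/2}\lesssim\|v^3\|_{\dH^1}\leq\|v^3\|_{\dH^\gamma}^\gamma\|v^3\|_{\dH^{\gamma+1}}^{1-\gamma}\leq X^\gamma Y^{1-\gamma}.
$$
Let $\kappa=4/(2\gamma-1)$. Since $1\leq K\leq X$ and $\kappa\geq2$, Young's inequality turns \eqref{XY} into
\begin{equation}\label{ode}
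\frac d{dt}X^2+\frac c2Y^2\leq CX^{2+\kappa}.
\end{equation}

Assume that $X$ is bounded on $[0,\Ts[$. Then $Y$ is in $L^2(0,\Ts)$ by \eqref{ode}. With $b=2/(1-\gamma)$, Inequality \eqref{N} gives $\|v\|^2_{L^\infty_\vv(L^b_\h)}\lesssim\sup_{x_3}N_0^2\lesssim XY$. Hence
$$
\|v\cdot\na v\|_{L^2}^2\lesssim XY\|\na v\|^2_{L^2_\vv(L^{2/\gamma}_\h)}\lesssim XY\|\na v\|_{L^2}^{2\gamma}\|\na^2v\|_{L^2}^{2-2\gamma}.
$$
So \eqref{H1} implies
$$
\frac d{dt}\|\na v\|_{L^2}^2\lesssim(XY)^{1/\gamma}\|\na v\|_{L^2}^2.
$$
As $1/\gamma<2$, Gronwall's lemma shows that $\|\na v\|_{L^2}$ is bounded. This contradicts Theorem \ref{FK}.

Thus $X$ is unbounded. By \eqref{ode}, we have $\frac d{dt}X^{-\kappa}\geq-C$, and therefore
$$
X(t)^{-\kappa}\leq C(\Ts-t).
$$
On the other hand, \eqref{XY} with $\s=2/p$ gives $\frac d{dt}X^2\leq C(G_{2/p}^p+K^2)X^2$. Combining the two inequalities, we find
$$
\frac2\kappa\log\frac1{C(\Ts-t)}\leq\log X^2(0)+CK^2\Ts+C\int_0^tG_{2/p}^p(t')\,dt'.
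$$
Since $C$ and $\kappa$ depend only on $p$, the theorem is proved.
\end{proof}

For Theorem \ref{B}, we use the criterion of Caffarelli, Kohn and Nirenberg \cite{CKN} in the form due to Lin \cite{Lin} (see also \cite[Lemma 2.2]{ESS}).

\begin{thm}\label{CKN}
There are absolute positive constants $\eta_*$ and $C_*$ with the following property. Let $(v,\Pi)$ be a smooth solution of $(NS)$ near the closure of $Q=\,]t-r^2,t[\,\times B(x,r)$. If
$$
r^{-2}\int_Q\bigl(|v|^3+|\Pi|^{\frac32}\bigr)\,dx'dt'\leq\eta_*,
$$
then $|v(t,x)|\leq C_*/r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
Assume that $g$ is in $L^p(0,\Ts)$. Fix $\theta$ as required in Propositions \ref{P3} and \ref{P4}. The number $\mu$ tends to $0$ as $t_0$ tends to $\Ts$.

Let $t_1<\Ts$ and $\mathcal U=\|(U_n)\|_{\ell^p}$. By H\"older's and Young's inequalities, the sum in Proposition \ref{P5} is bounded by
$$
C\mu\,\mathcal U^{p-1}M^{3-p}+C\mu^2\mathcal U^{p-2}M^{4-p}\leq C\mu(\mathcal U^2+M^2).
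$$
By Proposition \ref{P4}, this is at most $C_0+C\mu M^2$. So \eqref{energy} gives, for every $z$,
$$
\|v(t_1,\cdot,z)\|_{L^2_\h}^2+\int_{t_0}^{t_1}\!\!\int|\na v|^2\Phi\,dxdt\leq C_0+C\mu M(t_1)^2.
$$
This also holds with $t_1$ replaced by any time in $]t_0,t_1[$, and $M$ is nondecreasing. Hence $M(t_1)^2\leq C_0+C\mu M(t_1)^2$. As $C$ does not depend on $t_0$, we can fix $t_0$ so that $C\mu\leq1/2$. Then $M(t_1)$ is bounded independently of $t_1$, that is, $M(\Ts)$ is finite.

We now take $t_1=\Ts$. By Proposition \ref{P4}, $U_n$ tends to $0$. By Lemma \ref{riesz}, so does
$$
\eta_n=\sup_z\int_I\int_{S_z}\bigl(|v^{(n)}|^3+|\Pi^{(n)}|^{\frac32}\bigr)dxdt.
$$
For $m\geq n$, a slab of width $2r_n$ is covered by $\theta^{n-m}$ slabs of width $2r_m$. In the original variables, this gives
$$
\sup_z\frac1{r_n^2}\int_{\tau_n}^{\Ts}\!\!\int_{|x_3-z|\leq r_n}\bigl(|v|^3+|\Pi|^{\frac32}\bigr)dxdt\leq\sum_{m\geq n}\theta^{m-n}\eta_m.
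$$
Choose $n$ so that the right-hand side is less than $\eta_*/4$. Theorem \ref{CKN} then applies with $r=r_n/2$ at every point of $[\Ts-r_n^2/2,\Ts[\,\times\R^3$. So $v$ is bounded near $\Ts$. By \eqref{H1} and Gronwall's lemma, $\|\na v\|_{L^2}$ is bounded as well, which contradicts Theorem \ref{FK}.
\end{proof}

\end{document}
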